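\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bG}{\mathbb G}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Arithmetic PDEs: index and transcendence]{Arithmetic partial differential equations: index and transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the constant coefficient arithmetic partial differential equations of Buium and Simanca with no non-degeneracy assumption, on commutative groups of any dimension. An index formula, involving the height of the formal group, governs the failure of their quantization criterion. On semi-abelian schemes we show that the Zariski closure of a solution is an algebraic subgroup, both in characteristic zero and modulo $p$. We also prove a Theorem of the Kernel for the canonical convection equation of a non-isotrivial elliptic curve.
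\end{abstract}

\maketitle

\section{Introduction}

Buium and Simanca \cite{BS} introduced linear partial differential equations on algebraic groups in which one derivative is a Fermat quotient and the other is an ordinary derivation. They solved these equations under a non-degeneracy assumption, and proved the solutions transcendental under two further assumptions. The purpose of this paper is to remove all three.

\subsection{Main concepts}
Let $p$ be an odd prime, with $p\geq 5$ whenever elliptic curves occur. Put $k=\overline{\mathbb F}_p$, $R=W(k)$, $K=R[1/p]$, and let $A$ be the $p$-adic completion of $R((q))$. On series we have the operators
$$
\phi\Big(\sum a_nq^n\Big)=\sum a_n^{\phi}q^{pn},\qquad
\delta\Big(\sum a_nq^n\Big)=\sum na_nq^n,
$$
where $a\mapsto a^\phi$ is the Frobenius of $K$. Thus $\delta\phi=p\phi\delta$. A \emph{character} of a group scheme will mean a $\{\delta_p,\delta_q\}$-character in the sense of \cite{BS}: a homomorphism to $\bG_a$ given locally by $p$-adic limits of polynomials in the coordinates and their iterated images under $\delta_px=(\phi x-x^p)/p$ and $\delta_q=\delta$.

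Let $G$ be a smooth commutative group scheme of finite type over $R$, of relative dimension $g$, and let $l$ be the logarithm of its formal group. Let $G_{\pm1}$ be the group of points of $G(R[[q^{\pm1}]])$ that vanish at $q^{\pm1}=0$. On these groups a system $\Psi$ of $m$ characters has the form
\begin{equation}\label{symbol}
\Psi u=p^{-1}\sigma(\phi,\delta)\,l(u),
\end{equation}
where the \emph{Picard-Fuchs symbol} $\sigma(\xi_p,\xi_q)$ is an $m\times g$ matrix of polynomials. We write $\cU_{\pm1}$ for the kernel of $\Psi$ in $G_{\pm1}$. We state results for $\cU_1$; those for $\cU_{-1}$ follow on replacing $q,\delta$ by $q^{-1},-\delta$.

\subsection{Main problems}
We want to find the kernel of $\Psi$, its image, and the algebraic relations among its solutions. In \cite[\S\S6--8]{BS}, $G$ is $\bG_a$, $\bG_m$ or an elliptic curve, and $\Psi=\psi$ is \emph{non-degenerate}, so that $p^{-1}\sigma(0,\xi_q)$ lies in $R[\xi_q]$ and has a unit constant term. The following is proved there.
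\begin{enumerate}
\item[(a)] $\cU_1$ is a free $R$-module whose rank is the number of positive integer roots of $\sigma(0,\xi_q)$. In particular $\cU_1\ne0$ if and only if such a root exists. This is the \emph{quantization criterion}.
\item[(b)] The equation $\psi u=\varphi$ is solvable if $\varphi$ is supported on integers $n$ for which both $n$ and $p^{-1}\sigma(0,n)$ are units.
\item[(c)] Non-zero solutions are transcendental over $K(q)$ if the symbol satisfies a condition modulo $p$ (``unmixed'') and the ratios of its positive integer roots are less than $p/2$ (``short'').
\end{enumerate}
The sequel \cite{BS2} passes to modular curves. It is noted in \cite{BS} that the theory extends to higher dimension, but we know of no work that removes the hypotheses above. Degenerate equations do arise naturally: the second order Euler-Lagrange problem of \cite[\S8.3]{BS} always produces one.

\subsection{Main results}
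We first show that $\cU_1$ is a free $R$-module of finite rank exactly when $\sigma(\phi,\delta)$ has rank $g$ (Theorem \ref{finite}). We call such systems \emph{determined}. On the groups of \cite{BS}, every non-zero character is determined.

The equations decouple into \emph{modes} $\Psi_\kappa$, one for each set of exponents $\kappa,\kappa p,\kappa p^2,\dots$ with $p\nmid\kappa$. For a square system, $\Psi_\kappa$ has finite dimensional cokernel exactly when $\sigma(\phi,0)$ has rank $g$, and then
$$
\dim\ker\Psi_\kappa-\dim\coker\Psi_\kappa=\hgt(G)-w(\sigma(\phi,0))
$$
(Theorem \ref{index}). Here $\hgt(G)$ is the height of the formal group, taken to be $0$ for $\bG_a$, and for $g=1$ the last term counts the zeros of $\sigma(\xi_p,0)$ in the open unit disc. Every mode of every determined system, homogeneous or not, reduces to an explicit finite linear system (Lemma \ref{solve} and Remark \ref{general}). The sufficient condition in (b) is replaced by a necessary and sufficient one (Corollary \ref{image}).

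One would like the quantization criterion to hold for all characters. It does hold when the index is zero, and for no other value of the index does it hold in general (Corollary \ref{zero} and Proposition \ref{sharp}). Nor can an algebraic condition on the symbol replace it: in one family, solutions exist precisely at the zeros of a Rogers-Ramanujan series (Example \ref{RR}).

For transcendence, let $G$ be semi-abelian and let $u\in G_1$ solve a determined system. We prove that the Zariski closure of $u$ over $K(q)$ is an algebraic subgroup, and that the same holds for its reduction $\bar u$ over $k(q)$ (Theorem \ref{closure}). So on $\bG_m$ and on elliptic curves (c) holds with no hypothesis, and solutions are algebraically independent as soon as they are linearly independent over the endomorphism ring. The closest earlier work modulo $p$ is that of Kramer-Miller \cite{KM}, who proved that the reduced Artin-Hasse exponential $\overline E_p(q)$ is transcendental and found the relations among the $\overline E_p(cq)$, $c\in\mathbb F_p^\times$. He asked for the relations when $c$ ranges over $k^\times$. Corollary \ref{AH} gives them.

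Finally, let $E$ be an elliptic curve over $A$ whose coefficients are algebraic over $K(q)$ and whose $j$-invariant is not constant. We prove that the algebraic solutions of the canonical convection equation $\psi^1_{pq}$ of \cite{BS} are exactly the algebraic torsion points (Theorem \ref{kernel}). This is the analogue, for a character of order one, of Manin's Theorem of the Kernel \cite{Manin}. A different analogue, for two arithmetic directions, is in \cite{BM}.

\subsection{Concluding remarks}
Constant coefficients are needed for the structure theory. For instance, the solutions of $\phi y=q^{p-1}y$ in $qR[[q]]$ form the group $\bZ_pq$, which is not an $R$-module. We do not determine the transcendental solutions of $\psi^1_{pq}$ on a general non-constant curve.

\subsection{Plan of the paper}
In \S2 we linearize the equations by means of Honda's theory. We solve them in \S3 and study transcendence in \S4. In \S5 we specialize to the groups of \cite{BS}, and in \S6 we prove the Theorem of the Kernel.

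\section{Main concepts}

In this section we turn $G_1$ into a product of modules over a twisted power series ring.

Let $K[[\phi]]$ be the ring of series $b=b(\phi)=\sum b_n\phi^n$, with $\phi a=a^\phi\phi$. Put $\Lambda=R[[\phi]]$ and $B=\Lambda[1/p]$. For $0\neq b\in B$ let $\|b\|=\max|b_n|$, and let $w(b)$ be the least $n$ with $|b_n|=\|b\|$. Since $k[[\phi]]$ is a domain, the norm is multiplicative and $w$ is additive.

For $\kappa\ge1$ prime to $p$, the \emph{mode} $\kappa$ is the space of series supported on $\{\kappa p^n:n\geq0\}$. The space $qK[[q]]$ is the product of its modes. We identify the mode $\kappa$ with $K[[\phi]]$ by $b\mapsto\sum b_nq^{\kappa p^n}$. Then $K[[\phi]]$ acts by left multiplication, and $\delta$ acts by $b(\phi)\mapsto\kappa b(p\phi)$. Right multiplication by $K$ commutes with both actions. It is the \emph{convolution} of \cite{BS}. In \S\S2, 3 and 5, linearity over $R$ or $K$ refers to this structure.

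\begin{lemma}\label{division}
The ring $B$ is a left and right principal ideal domain. If $\lambda\in M_g(B)$ has rank $g$, there is a finite dimensional subspace $V\subset B^g$ such that
$$
B^g\oplus V\longrightarrow B^g,\qquad (y,v)\mapsto\lambda y+v,
$$
is an isomorphism of Banach spaces. The number $w(\lambda):=\dim V$ agrees with the previous one for $g=1$, is additive under products, and vanishes exactly when $\lambda\in GL_g(B)$.
\end{lemma}

\begin{proof}
Let $g=1$ and scale so that $\|\lambda\|=1$. The same formula defines a map $\Lambda\oplus\bigoplus_{n<w(\lambda)}\phi^nR\to\Lambda$. It is bijective modulo $p$, hence bijective. This also works with the sides exchanged. A non-zero remainder has smaller $w$, so $B$ is Euclidean on both sides. Matrices over such a ring can be diagonalized by invertible matrices \cite[Ch.~3]{Jacobson}, which gives the general case. Additivity follows from the filtration $B^g\supset\lambda B^g\supset\lambda\lambda'B^g$.
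\end{proof}

We use the following result of Honda \cite[Theorem 4 and Lemma 2.3]{Honda}; see also \cite{Haz}. There is a matrix
\begin{equation}\label{P}
P=pI+\sum_{i\geq1}c_i\phi^i,\qquad c_i\in M_g(R),
\end{equation}
such that $\chi(u):=p^{-1}P\,l(u)$ has coefficients in $R$ for all $u\in G_1$. Fix any $P$ with these properties. If the formal coordinates of $u$ begin with $aq^n$, then so does $\chi(u)$. By successive approximation,
$$
\chi:G_1\longrightarrow (qR[[q]])^g=\prod_\kappa\Lambda^g
$$
is therefore a group isomorphism. We use it to make $G_1$ an $R$-module.

Since $p$ is odd, $l$ maps the kernel of reduction modulo $p$ in $G_1$ bijectively onto $(pqR[[q]])^g$. The mode $1$ of $G_1$ is the group of $p$-typical curves, and its reduction is thus $\Lambda^g/P\Lambda^g$. So
$$
\hgt(G):=w(P)
$$
is the rank of the Cartier module of the special fibre. It is $0$ for $\bG_a$, $1$ for $\bG_m$ and for ordinary elliptic curves, and $2$ for supersingular ones.

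Formula (\ref{symbol}) is proved in \cite[\S4]{BS} for $g=1$, and the argument is the same for any $g$. In \'etale coordinates $T$ at the origin, a character expands as a power series over $K$ in the independent variables $\phi^i\delta^jT$. After substitution of the formal exponential it becomes additive, hence linear. This identity can be evaluated $q$-adically on $G_1$. In particular $\Psi$ is $R$-linear and respects the modes.

The ring $D=K[\phi,\delta]$ is an iterated Ore extension. It is thus a Noetherian domain and has a skew field of fractions, over which ranks are taken.

\begin{definition}
The system $\Psi$ is \emph{determined} if $\sigma(\phi,\delta)$ has rank $g$. It is \emph{regular} if $m=g$ and $\sigma(\phi,0)$ has rank $g$. The \emph{defect} of a regular system is
$$
d=w(\sigma(\phi,0))-\hgt(G).
$$
For $m=g$, the \emph{characteristic integers} are the integer roots of $\det\sigma(0,\xi_q)$.
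\end{definition}

A regular system is determined: in a relation $\sigma v=0$ with $0\neq v\in D^g$, cancel the right factors $\delta$ of $v$ and reduce modulo the ideal $D\delta=\delta D$.

\section{Solution spaces and index}

In this section we determine the kernel and the image of $\Psi$.

\begin{theorem}\label{finite}
The $R$-module $\cU_1$ has finite rank if and only if $\Psi$ is determined. In that case it is free and is contained in a finite sum of modes.
\end{theorem}

\begin{proof}
Let $0\neq\rho\in D$, and write $\rho=\phi^e\rho'$ with $\rho'(0,\xi_q)\neq0$. If $h\in qK[[q]]$ is non-zero and $\rho h=0$, then $\rho'h=0$, so the lowest exponent of $h$ is a root of $\rho'(0,\xi_q)$. Hence $h$ is determined by its coefficients at these roots. Applying this to each mode of $h$, we see that only the modes containing a root occur.

If $\Psi$ is determined, take a left inverse of $\sigma$ and clear denominators. This gives
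\begin{equation}\label{eliminate}
Z\sigma=\rho I,\qquad Z\in M_{g\times m}(D),\quad 0\neq\rho\in D.
\end{equation}
So $\cU_1$ has finite rank and involves finitely many modes. Finitely many coefficients of $\chi(u)$ then embed it in a free $R$-module of finite rank, so it is free.

Otherwise $\sigma v=0$ for some $0\ne v\in D^g$, which we may take with coefficients in $pR$. For each $f\in qR[[q]]$, the vector $vf$ is the logarithm of a solution. By the first paragraph, $f\mapsto vf$ has a kernel of finite rank. So $\cU_1$ has infinite rank.
\end{proof}

On a mode, $\delta$ multiplies the $n$-th coefficient by $\kappa p^n$, so it is a norm limit of operators of finite rank on $B^g$. We can therefore treat the time derivatives as a compact perturbation, in the spirit of Serre \cite{Serre} and Robba \cite{Robba}.

Consider, on the mode $\kappa$, an operator $\Phi=\sum_{j=0}^r\lambda_j\delta^j$, with $\lambda_j\in M_g(B)$ and $\lambda_0$ of rank $g$. Let $(J,\Pi):B^g\to B^g\oplus V$ be the inverse of the isomorphism of Lemma \ref{division} for $\lambda_0$. Choose $N$ so that $p^{-N}\|J\|\max_{j\geq 1}\|\lambda_j\|<1$, and put
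$$
\Delta=\sum_{j\geq1}p^{Nj}\lambda_j\delta^j,\qquad
\Gamma=(1+\Delta J)^{-1}=\sum_{i\geq0}(-\Delta J)^i .
$$
The choice of $N$ does not depend on $\kappa$.

\begin{lemma}\label{solve}
Let $z\in B^g$. The solutions $x\in B^g$ of $\Phi x=z$ are exactly the vectors
$$
x=a-(J\Gamma b)\phi^N,
$$
where $a$ is a vector of polynomials in $\phi$ of degree less than $N$ such that
\begin{equation}\label{system}
\Phi a-z=b\phi^N\ \text{ for some } b\in B^g,\qquad\text{and}\qquad \Pi\Gamma b=0.
\end{equation}
If $\Phi_N$ is the endomorphism of $B^g/B^g\phi^N$ induced by $\Phi$, there is an exact sequence
$$
0\to\ker\Phi\to\ker\Phi_N\to K^{w(\lambda_0)}\to\coker\Phi\to\coker\Phi_N\to0 .
$$
\end{lemma}

Thus (\ref{system}) consists of $gN+w(\lambda_0)$ linear equations in $gN$ unknowns.

\begin{proof}
Since $\delta(y\phi^N)=p^N(\delta y)\phi^N$, we have $\Phi(y\phi^N)=((\lambda_0+\Delta)y)\phi^N$. For $y\in B^g$ and $v\in V$,
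$$
(\lambda_0+\Delta)y+v=(1+\Delta J)(\lambda_0y+v).
$$
So the left side defines an isomorphism $B^g\oplus V\to B^g$, with inverse $(J\Gamma,\Pi\Gamma)$. Writing $x=a+y\phi^N$ gives the first assertion. We also see that $\Phi$ is injective on $B^g\phi^N$, with cokernel $V\phi^N$. The snake lemma gives the exact sequence.
\end{proof}

Write $\sigma=\sum_j\sigma_j(\phi)\delta^j$. Through $\chi$, the system $\Psi$ acts on the mode $\kappa$ as
\begin{equation}\label{lambda}
\Psi_\kappa=\sigma P^{-1}=\sum_j\lambda_j\delta^j,\qquad
\lambda_j=\sigma_j(\phi)P(p^j\phi)^{-1}.
\end{equation}
For $j\geq1$ we have $p^{-1}P(p^j\phi)\in GL_g(\Lambda)$, so $\lambda_j$ has entries in $B$. The columns of $\sum_j\lambda_j$ are the images under $\Psi_1$ of the unit vectors, and so are integral. Hence $\lambda_0$ has entries in $B$ as well. We view $\Psi_\kappa$ as a map $B^g\to B^m$. The points of $G_1$ are the vectors that lie in $\Lambda^g$, and $\dim\ker\Psi_\kappa$ is the rank of the mode $\kappa$ of $\cU_1$.

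\begin{theorem}\label{index}
Let $m=g$, and let $\kappa\geq1$ be prime to $p$. Then $\coker\Psi_\kappa$ is finite dimensional if and only if $\Psi$ is regular. In that case the defect $d$ is non-negative, Lemma \ref{solve} applies to $\Phi=\Psi_\kappa$ with $w(\lambda_0)=d$, and
$$
\dim\ker\Psi_\kappa-\dim\coker\Psi_\kappa=-d=\hgt(G)-w(\sigma(\phi,0)).
$$
\end{theorem}

\begin{proof}
We have $\sigma(\phi,0)=\lambda_0P$. If $\Psi$ is regular, then $w(\lambda_0)=d$ by additivity. The formula follows from the exact sequence, because $\Phi_N$ has index zero.

If $\Psi$ is not regular, choose a non-zero row $v$ over $B$ with $v\lambda_0=0$. Then $v\Psi_\kappa:B^g\to B$ is a norm limit of operators of finite rank. Since $vB^g$ has finite codimension in $B$, a finite dimensional cokernel for $\Psi_\kappa$ would give one for $v\Psi_\kappa$. Adding a finite dimensional summand to the source, we would get a surjection onto $B$ that is a limit of operators of finite rank. This is impossible, since the surjections between two Banach spaces form an open set.
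\end{proof}

\begin{remark}\label{general}
Lemma \ref{solve} also handles determined systems that are not regular. In (\ref{eliminate}) write $\rho=\delta^e\rho_1$ with $\rho_1(\phi,0)\neq0$. Let $0\neq Q\in B$ be a common left denominator for the entries of $\rho_1(\phi,0)P^{-1}$. As in (\ref{lambda}), the operator $\Phi=Q\rho_1P^{-1}$ satisfies the hypotheses of the lemma. The equation $\Psi_\kappa x=z$ implies
$$
\Phi x=Q\delta^{-e}Zz .
$$
If the right side is not in $B^g$, there is no solution. Otherwise the lemma gives a finite dimensional affine space of candidates, in which the solutions form an affine subspace. For $m=g=1$ we may take $Z=1$, and then the two equations are equivalent.
\end{remark}

\begin{corollary}\label{zero}
Let $\Psi$ be regular of defect $0$. Then every $h\in(qK[[q]])^g$ with $\sigma(\phi,\delta)h=0$ becomes the logarithm of an element of $\cU_1$ after multiplication by a power of $p$. The mode $\kappa$ of $\cU_1$ is non-zero if and only if some $\kappa p^n$ is a characteristic integer. If there is exactly one such $n$, the rank of this mode is the nullity of $\sigma(0,\kappa p^n)$.
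\end{corollary}

\begin{proof}
Here $\lambda_0\in GL_g(B)$, so $\det\sigma(0,0)\neq0$ and there are finitely many characteristic integers. The operator $\Psi_\kappa$ is block lower triangular, with diagonal blocks $p^{-1}\sigma(0,\kappa p^n)$. For large $N$, truncation therefore identifies the formal solutions with $\ker\Phi_N$. By Lemma \ref{solve}, it also identifies $\ker\Psi_\kappa$ with $\ker\Phi_N$. All the assertions follow.
\end{proof}

\begin{corollary}\label{image}
Suppose that $m=g$, that $\mu(\xi)=p^{-1}\sigma(0,\xi)$ has coefficients in $R$, and that $\mu(0)\in GL_g(R)$. Then $\Psi$ is regular of defect $0$. For $a_n\in R^g$, the equation $\Psi u=\sum_{n\geq1}a_nq^n$ has a solution in $G_1$ if and only if $a_\kappa\in\mu(\kappa)R^g$ for every $\kappa$ prime to $p$.
\end{corollary}

\begin{proof}
The matrix $\sigma(\phi,0)$ has an invertible constant term, so $\Psi$ is regular. The operator $\Psi_\kappa$ preserves $\Lambda^g$, and its diagonal blocks $\mu(\kappa p^n)$ lie in $GL_g(R)$ for $n\geq1$. So it is bijective on $\Lambda^g\phi^N$ for all $N\geq1$. Thus $V=0$, and the first block gives the only condition.
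\end{proof}

The non-degenerate characters of \cite{BS} satisfy these hypotheses, and their characteristic integers are prime to $p$. So the two corollaries contain (a) and (b) of the introduction.

\section{Transcendence}

We call $u\in G_1$ \emph{lacunary} if $l(u)$ is supported on a set
$$
\Sigma=\{\kappa p^n:\ \kappa\in S,\ n\geq0\},
$$
where $S$ is a finite set of positive integers prime to $p$. By Theorem \ref{finite}, solutions of determined systems are lacunary. In this section scalars act on series in the usual way. We begin with a gap argument of a classical kind; compare \cite{LR}.

\begin{lemma}\label{gap}
Let $C$ be a field of characteristic zero. If $f_1,\dots,f_r\in C[[q]]$ are supported on $\Sigma$ and are $C$-linearly independent modulo $C[q]$, then they are algebraically independent over $C(q)$.
\end{lemma}

\begin{proof}
Write $f=(f_1,\dots,f_r)=\sum a_nq^n$. Every tail of the sequence $(a_n)$ spans $C^r$. Suppose that $\sum_{j\leq j_0}q^jQ_j(f)=0$, where the polynomials $Q_j$ over $C$ have maximal degree $e\geq1$. Fix $j$ with $\deg Q_j=e$, and let $\beta$ be the symmetric multilinear form attached to the top homogeneous part of $Q_j$. Put $s=\max(j_0,\max S)$ and choose $\nu$ with $p^\nu>(2e+1)s$. We can choose $n_1,\dots,n_e\in\Sigma$ successively so that $\beta(a_{n_1},\dots,a_{n_e})\neq0$ and the sequence $0,v_p(n_1),\dots,v_p(n_e)$ increases by more than $2e\nu$ at each step.

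Suppose that
$$
(j-j')+n_1+\dots+n_e-m_1-\dots-m_{e'}=0,
$$
with $0\le j'\leq j_0$, $e'\leq e$ and $m_i\in\Sigma$. This is a sum of at most $2e+1$ terms $cp^v$ with $-s\le c\leq s$, where $v=0$ for the first term. Order the terms by $v$, and cut the list wherever $v$ jumps by more than $\nu$. At a cut following the exponent $v$, the sum of the preceding terms is divisible by $p^{v+\nu}$ and is smaller than $p^{v+\nu}$ in size, so it is zero. Hence each block sums to zero.

Exponents within a block differ by at most $2e\nu$, so $j-j',n_1,\dots,n_e$ lie in different blocks. The block of each $n_i$ must contain one of the $m$'s. Hence $e'=e$, the $m_i$ are a permutation of the $n_i$, and $j'=j$. The coefficient of $q^{j+n_1+\dots+n_e}$ in our relation is therefore $e!\,\beta(a_{n_1},\dots,a_{n_e})\neq0$, a contradiction.
\end{proof}

The next lemma is a form of Kolchin's Galois theory \cite{Kolchin} that holds in any characteristic. Using higher derivatives in this way modulo $p$ is the strategy of \cite{KM}, where $G$ is a torus.

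For a field $C$ put $F=C((q))$. Let $\epsilon=\sum\epsilon_jt^j:F\to F[[t]]$ be the substitution $q\mapsto q(1+t)$. Its fixed field is $C$.

\begin{lemma}\label{torsor}
Let $C\subset L\subset F$ be a subfield with $\epsilon(L)\subset L[[t]]$. Let $G$ be a commutative algebraic group over $C$, and let $u\in G(F)$ satisfy $\epsilon(u)-u\in G(L[[t]])$. Let $X$ be the Zariski closure of $u$ in $G_L$. Then $X_F=u+H_F$ for a subgroup scheme $H\subset G$, and the image of $u$ in $G/H$ is $L$-rational.
\end{lemma}

\begin{proof}
Put $v=\epsilon(u)-u$. Extend $\epsilon$ to $t$-linear automorphisms of $L_n=L[t]/t^n$ and $F_n=F[t]/t^n$. By flat base change, $X_{L_n}$ is the schematic image of $u:\Spec F_n\to G_{L_n}$. So $\epsilon(X_{L_n})$ is the schematic image of $u+v$, which is $X_{L_n}+v$. It follows that $Y=X_F-u$ satisfies $\epsilon(Y_{F_n})=Y_{F_n}$ for all $n$.

On an affine open set $U\subset G$, the ideal of $Y$ is thus an $F$-subspace of $\cO(U)\otimes_CF$ stable under all the $\epsilon_j$. Fix a $C$-basis of $\cO(U)$. The subspace is spanned by its non-zero vectors of minimal support. Scale such a vector so that one coordinate is $1$. For $j\geq1$, its image under $\epsilon_j$ has smaller support, so it is zero. The vector is therefore defined over $C$. Hence $Y=H_F$ for a closed subscheme $H\subset G$ containing $0$.

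The difference map $X\times_LX\to G_L$ sends $X\times_L\Spec F$ into $H_L$. Since $X\times_L\Spec F\to X\times_LX$ is schematically dominant, the difference map factors through $H_L$. As $X_F=u+H_F$, the scheme $H$ is stable under differences, so it is a subgroup. The schematic image of $X$ in $(G/H)_L$ becomes $\Spec F$ over $F$, so it is $\Spec L$.
\end{proof}

We now exclude rational points, first in characteristic zero. Let $W$ be the space of all series in $K[[q]]$ supported on $\Sigma$.

\begin{lemma}\label{nopoints0}
Let $G$ be a semi-abelian variety over $K$, and let $u\in G(K[[q]])$ satisfy $u(0)=0$ and $l(u)\in W^g$. If $u$ is rational over $L=K(q)(W)$, then $u=0$.
\end{lemma}

\begin{proof}
After a finite extension of $K$, we may assume that the torus of $G$ is split. Let $(v_i)$ be a basis of $W$ modulo polynomials. By Lemma \ref{gap}, $q$ and the $v_i$ are independent variables generating $L$. So the image of $u$ in the abelian quotient is constant, hence zero. Each toric coordinate $y\in L^\times$ of $u$ then has $y(0)=1$ and $\delta y/y\in W$.

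Write $y=Q_1/Q_2$ with $Q_1,Q_2$ polynomials in $q$ and the $v_i$. Each $\delta v_i$ is a linear form in the $v$'s plus a polynomial in $q$. Choose $e\geq1$ bounding the degrees of these polynomials for the finitely many $v_i$ that occur in $Q_1,Q_2$. Give $q$ weight $1$ and every $v_i$ weight $e$. Then $\deg\delta Q_j\leq\deg Q_j$, so $\delta y/y$ has degree at most $0$. Being in $W$, it is a polynomial in $q$ and the $v_i$, so it is a constant. It vanishes at $q=0$, so $y=1$.
\end{proof}

\begin{lemma}\label{nopointsp}
Let $G$ be a semi-abelian variety over $k$, and let $u\in G(k[[q]])$ satisfy $u(0)=0$ and
\begin{equation}\label{trace}
\sum_{\zeta^\ell=1}u(\zeta q)=0\qquad\text{for all large primes }\ell.
\end{equation}
If $u$ is algebraic over $k(q)$, then $u=0$.
\end{lemma}

\begin{proof}
Let $L$ be the algebraic closure of $k(q)$ in $k((q))$. It is separable over $k(q)$; embed it in a separable closure $\Omega$. For $\zeta\in k^\times$, extend the automorphism $q\mapsto\zeta q$ of $L$ to an automorphism $\tau_\zeta$ of $\Omega$.

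The $\operatorname{Gal}(\Omega/k(q))$-module $M\subset G(\Omega)\otimes\bQ$ generated by $u$ is a finite sum of simple modules $M_i$. Let $N_i$ be the finite Galois extension of $k(q)$ cut out by $M_i$. By (\ref{trace}), $M\subset\sum_{\zeta^\ell=1,\,\zeta\neq1}\tau_\zeta M$. So, given $i$, for each large $\ell$ there are an index $j$ and a $\zeta$ of order $\ell$ with $M_i\simeq\tau_\zeta M_j$, and hence $N_i=\tau_\zeta N_j$. Some $j$ occurs infinitely often. Therefore $N_i$ has infinitely many $k$-automorphisms $\tau_\zeta\tau_{\zeta'}^{-1}$, each multiplying $q$ by a constant.

These automorphisms preserve the sets of zeros and of poles of $q$ on the smooth projective curve of $N_i$. This forces the curve to be rational, with a single zero and a single pole of $q$. So $N_i=k(q^{1/n_i})$ with $p\nmid n_i$.

Consequently a non-zero integer multiple $u'$ of $u$ is rational over $L\cap k(q^{1/n})=k(q)$, for some $n$ prime to $p$. Its image in the abelian quotient is constant, hence zero. Its toric coordinates $y\in k(q)$ satisfy $y(0)=1$ and $\prod_{\zeta^\ell=1} y(\zeta q)=1$. For large $\ell$, the divisors of these factors on $k^\times$ have disjoint supports, so $y=1$. Thus $u$ is torsion, hence constant, hence zero.
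\end{proof}

\begin{theorem}\label{closure}
Let $u\in G_1$ be lacunary, for instance a solution of a determined system.
\begin{enumerate}
\item If $G_K$ is semi-abelian, the Zariski closure of $u$ over $K(q)$ is an algebraic subgroup defined over $K$.
\item If $G_k$ is semi-abelian, the Zariski closure of $\bar u$ over $k(q)$ is an algebraic subgroup defined over $k$.
\item For any $G$, the differential transcendence degree of $u$ over $K(q)$ is the rank of the $K[\delta]$-module generated by the coordinates of $l(u)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $h=l(u)$. The point $\epsilon(u)-u$ has formal coordinates in $tR[[q,t]]$, namely
\begin{equation}\label{cocycle}
l^{-1}\Big(\sum_{j\geq1}t^j\binom{\delta}{j}h\Big).
\end{equation}
The coefficient of each power of $t$ is a polynomial over $K$ in the coordinates of the $\delta^jh$ with $j\geq1$.

For (1), take $L=K(q)(W)$. As $W$ is stable under $\delta$, Lemma \ref{torsor} applies. The quotient $G_K/H$ is semi-abelian, and the logarithm of the image of $u$ is a linear image of $h$. By Lemma \ref{nopoints0}, the image of $u$ is zero. So the closure of $u$ over $L$ is $H_L$, and its closure over $K(q)$ is $H_{K(q)}$.

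For (2), let $L$ be the algebraic closure of $k(q)$ in $k((q))$. By separability and Hensel's lemma, $\epsilon(L)\subset L[[t]]$. Let $\cO\subset A$ be the $p$-adic closure of the ring of elements of $A$ algebraic over $K(q)$. It is stable under $\phi$ and $\delta$, and $\cO[1/p]\cap A=\cO$. By Hensel's lemma again, its reduction is $L$.

Put $\theta=p^{-1}P(p\phi)=I+c_1\phi+pc_2\phi^2+\cdots$. This converges $p$-adically on $A^g$ and preserves $\cO^g$. We claim that
$$
f\in A^g,\quad \theta f\in\cO^g\quad\Longrightarrow\quad f\in\cO^g.
$$
Indeed, $\bar f+\bar c_1\bar f^{(p)}\in L^g$, where $(p)$ raises the coordinates to the $p$-th power. These equations for $\bar f$ have Jacobian $I$, so $\bar f\in L^g$. Thus $f=f_0+pf_1$ with $f_0\in\cO^g$ and $\theta f_1\in\cO^g$. Iterating proves the claim.

Now $\theta\,\delta h=\delta\chi(u)$, and $\theta\in GL_g(\Lambda)$, so $\delta h$ is integral. Since $\chi(u)$ is integral and supported on $\Sigma$, the coefficients of $\delta\chi(u)$ tend to zero, and so $\delta\chi(u)\in\cO^g$. By the claim, $\delta^jh\in\cO^g$ for all $j\geq1$. The coefficients of (\ref{cocycle}) therefore lie in $\cO[1/p]\cap A=\cO$, and Lemma \ref{torsor} applies to $\bar u$.

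A large prime $\ell$ divides no element of $\Sigma$, so $\sum_{\zeta^\ell=1}h(\zeta q)=0$. Hence (\ref{trace}) holds for $u$, for $\bar u$, and for the image of $\bar u$ in $G_k/H$. By Lemma \ref{nopointsp} this image is zero, and we conclude as in (1).

For (3), we have $\delta h=l'(T(u))\,\delta T(u)$, where the Jacobian $l'$ is an invertible matrix of algebraic functions. So $u$ and $h$ have the same differential transcendence degree. Let $h_1,\dots,h_r$ be a maximal $K[\delta]$-independent set of coordinates of $h$. The other coordinates are differentially algebraic over these. Every polynomial is $K[\delta]$-torsion, so the $\delta^jh_i$ are linearly independent modulo $K[q]$. By Lemma \ref{gap} they are algebraically independent.
\end{proof}

\begin{corollary}\label{indep}
Let $G$ be $\bG_m$ or an elliptic curve over $R$, and let each of $u_1,\dots,u_r\in G_1$ be a solution of some non-zero character.
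\begin{enumerate}
\item The $u_i$ are algebraically independent over $K(q)$ if and only if they are linearly independent over $\End(G_K)$.
\item The $\bar u_i$ are algebraically independent over $k(q)$ if and only if they are linearly independent over $\End(G_k)$.
\end{enumerate}
In particular, every non-zero solution is transcendental, and so is every non-zero reduction of a solution.
\end{corollary}

\begin{proof}
Apply Theorem \ref{closure} to $G^r$. A proper algebraic subgroup of $G^r$ is killed by a non-zero homomorphism to $G$.
\end{proof}

On $\bG_a$ there are polynomial solutions, such as the solution $q$ of $\delta-1$. By Theorem \ref{closure}(3), every non-polynomial solution of a non-zero character is differentially transcendental.

\begin{corollary}\label{AH}
Let $E_p(q)=\exp\sum_{n\geq0}q^{p^n}/p^n$, and let $\zeta_1,\dots,\zeta_r\in R$ be roots of unity. The algebraic relations over $k(q)$ among the series $y_i=\overline E_p(\bar\zeta_iq)$ are generated by the relations $\prod y_i^{n_i}=1$, where $n_i\in\bZ$ and $\sum n_i\zeta_i=0$. In particular their transcendence degree is $\dim_{\bQ}\sum\bQ\zeta_i$.
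\end{corollary}

\begin{proof}
The point $(E_p(\zeta_iq))_i$ of $\bG_m^r$ is lacunary. So the closure of its reduction is a subgroup, and is cut out by relations of the form $\prod y_i^{n_i}=1$. The logarithm of $\prod E_p(\zeta_iq)^{n_i}$ is $\sum\alpha^{\phi^n}q^{p^n}/p^n$, with $\alpha=\sum n_i\zeta_i$. It lies in $pR[[q]]$ if and only if $\alpha=0$.
\end{proof}

\section{Groups of dimension one}

In this section $G$ is $\bG_a$, $\bG_m$, or an elliptic curve $E$ over $R$. In these cases $\chi$ can be taken to be a character. For $\bG_a$ take $P=p$, and for $\bG_m$ take $P=p-\phi$. By \cite[\S8.3]{BS}, $E$ has a character with symbol $\phi^2+\gamma_1\phi+p\gamma_0$, where $\gamma_1\in R$ and $\gamma_0\in R^\times$, or one with symbol $\phi+p\gamma_0$. In the second case $\gamma_0$ is also a unit: we have $\phi+p\gamma_0=\lambda_0P$ with $\lambda_0\in\Lambda$, and reduction modulo $p$ shows that $\lambda_0$ is invertible. In both cases we take for $P$ the symbol multiplied on the left by $\gamma_0^{-1}$. Below we allow $K$-multiples of characters, which have the same solutions.

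\subsection{Positive defect}
We show first that the hypothesis of Corollary \ref{zero} is the weakest condition on $\sigma(\phi,0)$ that guarantees the quantization criterion for regular characters of the form $\rho(\phi,\delta)\chi$.

\begin{proposition}\label{sharp}
Let $0\ne\lambda\in K[\phi]$ have $w(\lambda)>0$. There is a character with $\sigma(\phi,0)=\lambda P$, hence of defect $w(\lambda)$, for which $1$ is a characteristic integer and $\cU_1=0$.
\end{proposition}

\begin{proof}
If $\lambda(0)\neq0$, take $(\lambda-\lambda(0)\delta)\chi$. A non-zero solution $b\in B$ in the mode $\kappa$ would satisfy $\lambda b=\kappa\lambda(0)b(p\phi)$. This gives $w(\lambda)+w(b)=w(b(p\phi))\leq w(b)$, which is absurd. If $\lambda(0)=0$, take $(\lambda+c\,\delta(\delta-1))\chi$ with $0<|c|<\|\lambda\|$. Then $\|\lambda b\|>\|c\,\delta(\delta-1)b\|$ for all $b\neq0$.
\end{proof}

\begin{example}\label{RR}
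For $s\in\bQ_p$ consider
$$
\psi_s=(\delta-1)(1-p^{-1}\phi-s\phi^2\delta)\chi .
$$
It has defect $1$, and $\sigma(0,\xi_q)=p(\xi_q-1)$ for all $s$. We claim that $\cU_1\neq0$ if and only if $s$ is a zero of the Rogers-Ramanujan series
$$
H(s)=\sum_{j\geq0}\frac{p^{j(j+1)}s^j}{(1-p)(1-p^2)\cdots(1-p^j)} .
$$
The formal solutions for $\chi(u)$ form a line. It is spanned by $\sum p^{-n}a_nq^{p^n}$, where $a_0=a_1=1$ and
$$
a_n=a_{n-1}+sp^na_{n-2}.
$$
This is Schur's recurrence. Its solution $a_n$ is the sum of the products $\prod_{i\in I}sp^i$ over the subsets $I\subset\{2,\dots,n\}$ with no two consecutive elements. So $a_n\to H(s)$, and the recurrence gives $|a_n-H(s)|=O(p^{-n})$. Thus the sequence $p^{-n}a_n$ is $p$-adically bounded if and only if $H(s)=0$, as claimed.

The Newton polygon of $H$ has vertices $(j,j(j+1))$. So $H$ has exactly one zero of valuation $-2j$ for each $j\geq1$, this zero lies in $\bQ_p$, and there are no others. The set of $s$ for which $\cU_1\neq0$ is therefore infinite and discrete.
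\end{example}

\subsection{Convection, heat and wave equations}
Let $\cU_0$ and $\cU_\rightarrow$ be the groups of solutions in $G(R)$ and $G(A)$. For elliptic curves over $R$, the second group is not computed in \cite{BS}.

\begin{proposition}\label{laurent}
For any character of $E/R$ we have
$$
\cU_\rightarrow=\cU_0\oplus\cU_1\oplus\{u\in\cU_{-1}:\ l(u)\in pq^{-1}R\langle q^{-1}\rangle\},
$$
where $R\langle q^{-1}\rangle$ is the $p$-adic completion of $R[q^{-1}]$.
\end{proposition}

\begin{proof}
By properness, $E(k((q)))=E(k[[q]])$. By smoothness, each point of $E(A)$ is then congruent modulo $p$ to a point of $E(R[[q]])$. The logarithm identifies the kernel of reduction with $pA=pR[[q]]\oplus pq^{-1}R\langle q^{-1}\rangle$. Hence
$$
E(A)=E(R)\oplus E_1\oplus l^{-1}(pq^{-1}R\langle q^{-1}\rangle).
$$
By functoriality, a character maps the three summands into $R$, $qR[[q]]$ and $q^{-1}R\langle q^{-1}\rangle$, respectively.
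\end{proof}

On $\bG_m$ and $E$, let $\psi_q=\delta l$ be the logarithmic derivative. The characters in the next statement include the convection, heat and wave equations of \cite{BS}.

\begin{corollary}\label{flows}
Let $G$ be $\bG_m$ or $E$, and let $\psi=\delta^{r-1}\psi_q+c\chi$ with $r\geq1$ and $c\in K^\times$. Then $\cU_1$ has rank one if $c=-n^r$ for an integer $n\geq1$, whether or not $p$ divides $n$, and is zero otherwise. Every non-zero $u\in\cU_1$ is differentially transcendental over $K(q)$, and $\bar u$ is transcendental over $k(q)$. For $G=E$ we have $\cU_\rightarrow=\cU_0\oplus\cU_1$.
\end{corollary}

\begin{proof}
The symbol is $p\delta^r+cP$. The defect is $0$ and $\sigma(0,\xi)=p(\xi^r+c)$, so Corollary \ref{zero} gives the rank. For $u\neq0$, write $l(u)=\sum_{i\geq0}h_iq^{np^i}$. Then $h_0\neq0$ and, with $h_{-1}=0$ and $c_1,c_2$ as in (\ref{P}),
$$
p(1-p^{ri})h_i+c_1h_{i-1}^\phi+c_2h_{i-2}^{\phi^2}=0\qquad(i\geq1).
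$$
If $c_1$ is a unit, induction gives $|h_i|=p|h_{i-1}|$. Otherwise $c_2$ is a unit, and $p|h_{i-2}|\leq\max(|h_{i-1}|,|h_i|)$. In both cases $l(u)$ is unbounded. So it is not a polynomial, and $\bar u\neq0$. Now apply Theorem \ref{closure}(3) and Corollary \ref{indep}. The same argument for $\cU_{-1}$ shows that the third summand in Proposition \ref{laurent} is zero.
\end{proof}

\subsection{Tate curves}
We use the notation of \cite[\S8.2]{BS} for the Tate curve with parameter $\beta q$, where $\beta\in R^\times$ is not a root of unity. Its Kodaira-Spencer classes are $0\neq\eta\in R$ and $\gamma\in\bZ_p^\times$. For the wave equation $\psi_q^2+\lambda\psi_p^2$, $\lambda\in R$, it is shown there that the condition below is necessary for the existence of non-zero solutions. Solutions are constructed only when $\eta/\gamma=-1/n$ and $\lambda=n^3$.

\begin{corollary}
The solutions of $\psi_q^2+\lambda\psi_p^2$ with formal coordinate in $qR[[q]]$ form a free $R$-module of rank one if $\lambda\eta^\phi=-\gamma n^2$ for some integer $n\geq1$. Otherwise there is only the zero solution.
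\end{corollary}

\begin{proof}
Over $R[[q]]$, the formal group of the Tate curve is that of $\bG_m$. By the formulas of \cite[\S8.2]{BS}, the equation becomes the one on $\bG_m$ with symbol
$$
p\gamma\delta^2+\lambda(\eta\phi-\eta^\phi)(\phi-p).
$$
The case $\lambda=0$ is trivial. Otherwise the defect is $w(\eta\phi-\eta^\phi)=0$, and $\sigma(0,\xi)=p(\gamma\xi^2+\lambda\eta^\phi)$. Apply Corollary \ref{zero}.
\end{proof}

\section{Elliptic curves over function fields}

In this section $\cA=A[1/p]$, and $F$ is the algebraic closure of $K(q)$ in the field $\cA$. It is stable under $\phi$ and $\delta$. Let $E:y^2=x^3+a_4x+a_6$ be an elliptic curve over $A$ with $a_4,a_6\in F$ and $j=j(E)\notin K$. Its Kodaira-Spencer class $f^1_q$ is then non-zero.

We recall what we need from \cite[\S\S4 and 8.1]{BS}. Writing characters as $Z\,l(T)$ identifies their $\cA$-span with a left ideal $\mathcal I$ of operators $Z\in\cA[\phi,\delta]$. After scaling, the convection equation $\psi^1_{pq}$ and the Manin map correspond to
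$$
\phi-a\delta-b\qquad\text{and}\qquad M=\delta^2+\alpha\delta+\beta .
$$
Here $a,b\in\cA$, and $M$ is the Picard-Fuchs operator of $dx/y$, so $\alpha,\beta\in F$. The ideal $\mathcal I$ contains no non-zero operator $c\delta+c'$. Indeed, in the notation of \cite{BS} such a character restricts to $cL^{[0,1]}$ on $T=0$. The exact sequence at the start of \cite[\S8.1]{BS} gives first $cf^1_q=0$, and then that the character is zero.

The Manin map sends $E(F)$ to $F$. By Manin's theorem \cite{Manin,Coleman}, its kernel on $E(F)$ is the torsion subgroup.

Let $E'$ be the curve with coefficients $a_4^\phi,a_6^\phi$. Its Picard-Fuchs operator is $M'=\delta^2+p\alpha^\phi\delta+p^2\beta^\phi$, and $M'\phi=p^2\phi M$. Fix a field isomorphism $\overline K\simeq\mathbb C$.

\begin{lemma}\label{monodromy}
On any finite cover of the $q$-line over which $E$ and $E'$ are defined, the monodromy representation $\operatorname{Hom}(\ker M,\ker M')$ is irreducible.
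\end{lemma}

\begin{proof}
Let $Q(q,j)=0$ be the irreducible relation over $K$. It is absolutely irreducible, because $K$ is the field of $\delta$-constants of $\cA$ and so is algebraically closed in $\cA$. We also have $Q^\phi(q^p,j^\phi)=0$. The ratio of the degrees of two non-constant functions on a curve is determined by the bidegree of their irreducible relation. Hence $\deg j^\phi=p\deg j$. The modular polynomials are irreducible and have the same degree in both variables, so $E$ and $E'$ are not isogenous over any finite cover.

Each of the two monodromy groups is Zariski dense in $SL_2$. Suppose that the joint monodromy is not dense in $SL_2\times SL_2$. By Goursat's lemma, the two local systems become isomorphic on a finite cover. By the theorem of the fixed part \cite[4.1.2]{Deligne}, the homomorphisms between the rational local systems then form a one-dimensional Hodge structure of weight zero. It has type $(0,0)$, so it yields an isogeny, a contradiction. Thus the joint monodromy is dense in $SL_2\times SL_2$, which acts irreducibly.
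\end{proof}

\begin{theorem}\label{kernel}
A point $u\in E(A)$ that is algebraic over $K(q)$ satisfies $\psi^1_{pq}u=0$ if and only if it is torsion.
\end{theorem}

\begin{proof}
Torsion points are solutions because $A$ is torsion free. For the converse, note that
\begin{equation}\label{syzygy}
M'(a\delta+b)=p^2\phi M-M'(\phi-a\delta-b)
\end{equation}
lies in $\mathcal I$. Its remainder on right division by $M$ in $\cA[\delta]$ lies in $\mathcal I$ and has order at most one, so it is zero. Comparing the coefficients of $\delta^3$ and $\delta^2$, we get
\begin{equation}\label{intertwine}
M'(a\delta+b)=(a\delta+e)M,\qquad e=2\delta(a)+b+(p\alpha^\phi-\alpha)a .
\end{equation}
The other two coefficients express $\delta^2(a)$ and $\delta^2(b)$ as $F$-linear combinations of $a,b,\delta(a),\delta(b)$. This is a linear differential system of rank $4$ over $F$. Its local analytic solutions are the operators of order at most one that map $\ker M$ to $\ker M'$. So its monodromy is $\operatorname{Hom}(\ker M,\ker M')$, and by Lemma \ref{monodromy} the system is irreducible over $F$.

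It follows that the differential module
$$
W=Fa+Fb+F\delta(a)+F\delta(b)\subset\cA
$$
is either zero or simple of dimension $4$. In both cases $W\cap F=0$.

Now let $u$ be an algebraic solution, and let $z\in F$ be its image under the Manin map. By (\ref{syzygy}) and (\ref{intertwine}),
$$
p^2z^\phi=a\,\delta(z)+ez .
$$
The left side lies in $F$ and the right side lies in $W$. Hence $z=0$, and $u$ is torsion by Manin's theorem.
\end{proof}

\end{document}
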